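\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\far}{far}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\dist}{dist}

\title{The geodesic $k$-center problem in a simple polygon:\\
near-linear time for three centers and hardness for four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{geodesic $k$-center problem} asks for $k$ geodesic disks of the
smallest common radius that cover a given simple polygon with $n$ vertices.
We solve it exactly for $k=3$ in $O(n\polylog n)$ time. We also show that it
is 3SUM-hard for every fixed $k\ge 4$.
\end{abstract}

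\section{Introduction}
Let $P$ be a simple polygon with $n$ vertices, and let $d(x,y)$ be the length
of the shortest path from $x$ to $y$ within $P$. A \emph{geodesic $k$-center}
of $P$ is a choice of points $c_1,\ldots,c_k\in P$ for which
\[
  \max_{p\in P}\ \min_{1\le i\le k} d(c_i,p)
\]
is as small as possible. We write $r^*$ for the optimal value. Every point of
$P$ has to be served, not only the vertices or the boundary.

The Euclidean counterparts are well understood for two centers. A $2$-center
of $n$ points in the plane can be computed in $O(n\log n)$ time~\cite{COWX},
and so can two smallest congruent disks covering a convex
$n$-gon~\cite{CJA}. Blank et al.~\cite{Blank} asked how far such bounds
extend, and proved that the $6$-center problem for planar point sets is
3SUM-hard.

For the geodesic $1$-center, Pollack et al.~\cite{PSR} obtained $O(n\log n)$
time and Ahn et al.~\cite{Ahn} obtained linear time. Following work of
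Vigan~\cite{Vigan}, Oh, De Carufel and Ahn~\cite{ODA} computed a geodesic
$2$-center in $O(n^2\log^2n)$ time. Oh, Bae and Ahn~\cite{OBA} treated two
centers for a finite point set in $P$. For more centers there are
approximation algorithms~\cite{BK,RV,Vigan}. We are not aware of an exact
algorithm for $k=3$ other than the generic methods of real algebraic geometry,
which give polynomial bounds of high degree.

The case $k=3$ brings a new difficulty. Two disks that cover the boundary of
$P$ cover all of $P$, so a $2$-center is determined by a partition of the
boundary. Three disks can cover the boundary and leave a hole in the middle.
The condition that closes the hole involves all three centers at once.

\subsection{Our results}
We prove two theorems.
\begin{itemize}
\item A geodesic $3$-center can be computed in $O(n\polylog n)$ time
  (Theorem~\ref{thm:three}).
\item For every fixed $k\ge4$, 3SUM on $m$ polynomially bounded integers
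  reduces in $O(m\log m)$ time to the geodesic $k$-center problem in a simple
  polygon with $O(m)$ vertices (Theorem~\ref{thm:four}).
\end{itemize}
The exponent of the logarithm in the first result is a large constant, which
we do not optimize. The second result is a reduction in the sense
of~\cite{GO}, and we do not claim a quadratic lower bound: 3SUM was recently
solved in truly subquadratic time~\cite{AV}. The best known exponent is about
$1.92$~\cite{Sum}, so a near-linear algorithm for it remains far out of reach.

The algorithm proceeds as follows. As in~\cite{ODA}, we look for the edges on
which the boundary passes from one disk to the next. Once these edges are
fixed, the problem is convex, and we solve it in polylogarithmic time by
multidimensional parametric search~\cite{Megiddo,Toledo}. The main task is to
show that a near-linear number of convex programs suffices. There are two
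kinds of covers, which we call rings and rows. For rings, we study the shape
of a possible hole and reduce the search to a one-parameter family. For rows,
we define candidate pairs so that either there are few of them or they
immediately yield a cover.

The reduction perturbs a tight configuration of four disks with two triple
points. Encoding 3SUM in perturbations of a tight configuration is also the
approach of~\cite{Blank}. We analyze our configuration with an equilibrium
stress, a tool from rigidity theory~\cite{Connelly}.

\section{Preliminary}
We write $\pi(x,y)$ for the geodesic between $x$ and $y$. Until
Section~\ref{sec:opt}, a radius $r>0$ is fixed, and a \emph{disk} is a set
$D(c)=\{p\in P: d(c,p)\le r\}$ with $c\in P$.

We parametrize $\bd P$ clockwise by the real numbers with period $n$, linearly
on each edge, so that the vertices are the integers. For $x\le y$, the
\emph{chain} $[x,y]$ is the corresponding part of $\bd P$. It is
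\emph{coverable} if some disk contains it.

The angle $\angle_c(x,y)$ is the angle between the first segments of
$\pi(c,x)$ and $\pi(c,y)$, measured inside $P$ and capped at $180^\circ$. The
space $(P,d)$ is CAT(0). We use the following standard facts;
see~\cite[Chapters II.1--II.3]{BH} and~\cite{PSR}.
\begin{description}
\item[(G1)] If $x_t$ and $y_t$ move along geodesics at constant speeds, then
  $d(x_t,y_t)$ is convex in $t$. The function $d(p,\cdot)^2$ is strictly
  convex along geodesics. In particular, disks are geodesically convex, and a
  disk contains a chain if it contains its endpoints and its vertices.
\item[(G2)] Angles obey the triangle inequality. Each angle of a geodesic
  triangle is at most the corresponding angle of the Euclidean triangle with
  the same side lengths. If $c$ moves towards $y$ at unit speed, then $d(c,x)$
  has initial derivative $-\cos\angle_c(x,y)$.
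\item[(G3)] As $y$ goes around $\bd P$, the initial direction of $\pi(c,y)$
  turns monotonically. It makes one full turn if $c$ is interior. If
  $c\in\bd P$, it sweeps the interior angle at $c$ as $y$ goes from $c$ back
  to $c$.
\end{description}
We also use the KKM lemma~\cite{KKM} in this form: if three closed sets cover
a topological triangle and the $i$th set contains the $i$th side, then the
sets have a common point in the triangle.

\begin{lemma}\label{lem:alt}
Let $c,c'\in P$, and let $u_1,u_2,u_3,u_4$ lie on $\bd P$ in this cyclic
order. We cannot have both $d(c,u_i)<d(c',u_i)$ for $i=1,3$ and
$d(c',u_i)\le d(c,u_i)$ for $i=2,4$.
\end{lemma}
\begin{proof}
By the triangle inequality, the first inequality would hold at every point of
$\pi(u_1,c)\cup\pi(c,u_3)$, and the second at every point of
$\pi(u_2,c')\cup\pi(c',u_4)$. These two paths meet.
\end{proof}

\subsection{Solving convex programs in the polygon}
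The algorithm runs on a real RAM that finds the roots of a polynomial of
constant degree in constant time. Let $\far(p;i,j)$ be the largest distance
from $p$ to the vertices $i,\ldots,j$, and let $\ecc(p)=\far(p;1,n)$.

Consider a procedure with $O(1)$ real inputs and possibly some integer inputs.
We call it \emph{fast} if it takes $\polylog n$ steps, and every real number
that it tests or returns is given by a semialgebraic function of constant
complexity of the real inputs. The coefficients of these functions are
arbitrary reals that do not depend on the real inputs.

\begin{lemma}\label{lem:queries}
After $O(n\polylog n)$ preprocessing time, $d(p,q)$ and $\far(p;i,j)$ can be
evaluated by fast procedures.
\end{lemma}
\begin{proof}
Guibas and Hershberger~\cite{GH} answer distance queries in $O(\log n)$ time
after linear preprocessing. Brewer and Wang~\cite[Theorem~2]{BW}, building
on~\cite{OA}, prove the following. After $O(n)$ preprocessing of $P$, any $m$
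sites can be preprocessed in $O(m\log m+m\log^2n)$ time so that a site
farthest from a query point is found in $O(\log(n+m))$ time. We build this
structure for every dyadic range of vertices, and split a query range into
$O(\log n)$ dyadic ranges. Both query algorithms search stored structures,
using algebraic tests of constant size on the query points.
\end{proof}

For the farthest-point structure, we make the customary assumption that no
vertex is equidistant from two vertices and no point is equidistant from four
vertices~\cite{OA}. No other part of the paper uses general position.

A \emph{program} has $O(1)$ unknown points, each ranging over $P$ or over a
segment of an edge. It has $O(1)$ constraints of the forms $d(p,q)\le r$,
$\far(p;i,j)\le r$ and $x\le y$. Here $p,q$ are unknown or given points, and
$x,y$ are boundary parameters. By (G1), we can require a disk to contain a
chain whose endpoints lie on known edges. The objective is zero, a linear
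function of a boundary parameter, or
\[
  \Phi(c_1,c_2,c_3)=\ecc(c_1)^2+\ecc(c_2)^2+\ecc(c_3)^2 .
\]
All these functions are convex when the unknowns move simultaneously along
geodesics, and $\Phi$ is strictly convex in $(c_1,c_2,c_3)$. The next lemma
adapts the method of Toledo~\cite{Toledo} to this setting.

\begin{lemma}\label{lem:program}
A fast procedure decides whether a program is feasible and, if it is, returns
an optimal solution.
\end{lemma}
\begin{proof}
Let $V\ge0$ be the largest violation of a constraint. We minimize the pair
$(V,\text{objective})$ in the lexicographic order. This pair is continuous,
and it is convex with respect to that order. If we fix some unknowns and
minimize over some others, we obtain a convex function of the remaining ones
whose minimizers form a nonempty compact set. Hence it suffices to turn a fast
procedure for such a function $G$ into a fast procedure that minimizes $G$
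over one unknown, with the other unknowns treated as inputs.

Suppose first that the unknown is a number $t$ in a closed interval. Given a
value $t_0$, we run the procedure at $t_0$ and infinitesimally to its left and
right. This is possible because the sign of a semialgebraic function just to
one side of $t_0$ is a semialgebraic condition. We learn whether $G$ is
smaller than $G(t_0)$ immediately on either side. By convexity, either $t_0$
is a minimizer and we stop, or we know which side contains all minimizers.

After testing the endpoints, we simulate the procedure on a generic $t$ in an
open interval $J$ that contains all minimizers. The outcome of each test
changes at $O(1)$ values of $t$. We locate the minimizers among these values
and shrink $J$ so that the outcome is constant on $J$. At the end, $G$ has one
formula of constant complexity on $J$, and we take its smallest minimizer. The
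number of steps is squared, up to a constant factor. Each endpoint of $J$
comes from a single test or from the initial interval, so the new procedure is
fast.

Now let the unknown range over $P$. Cut $P$ into trapezoids by parallel chords
through the vertices, in a generic direction. The dual graph is a tree, and
each closed trapezoid meets $O(1)$ others. Two applications of the first case
give the minimum $\mu(\Delta)$ of $G$ on a trapezoid $\Delta$. Let $\Delta$ be
a centroid of the tree, and compute $\mu$ for $\Delta$ and all trapezoids that
meet it. If none of these values is below $\mu(\Delta)$, we have a local and
hence a global minimum. Otherwise the set $\{G<\mu(\Delta)\}$ is geodesically
convex and avoids $\Delta$. It therefore lies in one branch of the tree at
$\Delta$, and we have found that branch. The centroid search ends after
$O(\log n)$ steps.
\end{proof}

\section{The partition by a \texorpdfstring{$3$}{3}-center}
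We define two kinds of triples $D_1,D_2,D_3$ of disks.
\begin{itemize}
\item They form a \emph{ring} if they have a common point and contain
  $[x_1,x_2]$, $[x_2,x_3]$ and $[x_3,x_1+n]$, respectively, for some
  $x_1\le x_2\le x_3\le x_1+n$.
\item They form a \emph{row} if they contain $[x,x']$, $[y,y']$ and
  $[x',y]\cup[y',x+n]$, respectively, for some $x\le x'\le y\le y'\le x+n$.
\end{itemize}

\begin{lemma}\label{lem:types}
Disks that cover $\bd P$ and have a common point cover $P$. Every ring and
every row covers $P$. Conversely, if three disks cover $P$, then a ring or a
row exists.
\end{lemma}
\begin{proof}
Let $z$ be a common point. Every point of $P$ lies on a geodesic from $z$ to
$\bd P$, and a disk containing the end of this geodesic contains all of it.
This proves the first statement and the statement on rings. For a row,
$\pi(x,x')$ and $\pi(y,y')$ cut $P$ into three weakly simple pieces, each
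bounded by a curve inside one disk. Every point of a piece lies on a segment
in the piece joining two points of that curve, so it lies in that disk.

For the converse, label each point of $\bd P$ by its nearest center, breaking
ties towards the smallest index. By Lemma~\ref{lem:alt}, no two labels
alternate as $i,j,i,j$. Up to renaming, the cyclic sequence of labels is thus
$1$, $12$, $123$ or $1323$. The closure of each maximal chain with one label
lies in the corresponding disk. The sequences $1$, $12$ and $1323$ give a row,
possibly with degenerate chains. For $123$, the disks have a common point.
This is clear if one chain is a single point, and follows from the KKM lemma
otherwise.
\end{proof}

Assume from now on that one disk does not cover $P$. As in the greedy covers
of~\cite{RV}, let $g(x)$ be the largest $y$ such that $[x,y]$ is coverable.
Let $h(y)$ be the smallest $x$ such that $[x,y]$ is coverable. Both functions
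are nondecreasing and commute with the shift by $n$, and
\begin{equation}\label{eq:adjoint}
  g(x)\ge y \iff x\ge h(y).
\end{equation}
A row is \emph{proper} if $x'=g(x)<y$ and $y'=g(y)<x+n$. If a row has
$g(x)\ge y$, we replace $D_1$ by a disk containing $[x,y]$ and obtain a ring
with common point $y$. The case $g(y)\ge x+n$ is symmetric. In the remaining
case we can extend the two chains to $g(x)$ and $g(y)$. So it suffices to look
for rings and proper rows.

\subsection{Three disks around a hole}
The next lemma says that if a disk borders a hole and can move without losing
its chain, then this motion brings it closer to the rest of the boundary.

\begin{lemma}\label{lem:hole}
Let $[a,b]\subset D(c)$ with $d(c,a)=d(c,b)=r$. Suppose that $b\in D(c_2)$,
that $a\in D(c_3)$, and that $D(c_2)\cap D(c_3)$ is nonempty and disjoint from
$D(c)$. Let $c'\ne c$ satisfy $[a,b]\subset D(c')$. Then
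$\angle_c(c',y)<90^\circ$ for every $y\in[b,a+n]$, and for every $y\in P$ with
$d(c,y)=r$.
\end{lemma}
\begin{proof}
Put $c_1=c$. Let $z$ minimize $\max_i d(z,c_i)$, and let $R$ be the minimum.
Then $R>r$. The disks meet pairwise, so $d(c_i,c_j)<2R$. Hence any two centers
at distance $R$ from $z$ make an angle less than $180^\circ$ at $z$. By
minimality, no direction at $z$ makes an acute angle with all centers at
distance $R$. If there were at most two such centers, or if $z$ lay on
$\bd P$, the bisector of the two extreme directions would do so. Thus $z$ is
interior, all three centers are at distance $R$, and the three angles
$\theta_{ij}=\angle_z(c_i,c_j)$ sum to $360^\circ$. In particular, the centers
are distinct and $\theta_{12}+\theta_{13}>180^\circ$.

Let $\ell=d(c,c_2)$ and $\varphi=\arccos(\ell/2R)$. We apply (G2) to the
triangles $c\,z\,c_2$ and $c\,c_2\,b$ and get
\[
  \angle_c(z,c_2)\le\varphi,\qquad \theta_{12}\le180^\circ-2\varphi,\qquad
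  \angle_c(c_2,b)\le\arccos(\ell/2r)<\varphi .
\]
So $\angle_c(z,b)<180^\circ-\theta_{12}$. In the same way,
$\angle_c(z,a)<180^\circ-\theta_{13}$. Therefore
\begin{equation}\label{eq:angle}
  \angle_c(b,z)+\angle_c(z,a)<180^\circ .
\end{equation}

Extend $\pi(c,z)$ straight beyond $c$ to a point $e\in\bd P$, with $e=c$ if
$c\in\bd P$. Extend it beyond $z$ to a point $e'\in\bd P$. For $j=2,3$ we have
\[
  d(c_j,e')\le R+d(z,e')=d(c,e'),\qquad d(c_j,e)>d(z,e)-R=d(c,e).
\]
The second inequality is strict because equality would give $c_j=c$. Also
$a\notin D(c_2)$ and $b\notin D(c_3)$. So $c$ is strictly closer than $c_2$ to
$e$ and $a$, but not to $b$ or $e'$. Likewise, $c$ is strictly closer than
$c_3$ to $e$ and $b$, but not to $a$ or $e'$. The four points are thus
distinct. By Lemma~\ref{lem:alt}, $\{e,a\}$ does not alternate with
$\{b,e'\}$, and $\{e,b\}$ does not alternate with $\{a,e'\}$. Hence $\{a,b\}$
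alternates with $\{e,e'\}$. Since $d(c,e')>r$, we get $e'\in(b,a+n)$ and
$e\in(a,b)$.

Let $y$ move from $b$ through $e'$ to $a+n$. It does not pass $e$, which is
either $c$ itself or lies in the direction opposite to $z$. By (G3), the
initial direction of $\pi(c,y)$ turns monotonically by exactly
$\angle_c(b,z)+\angle_c(z,a)$. By~\eqref{eq:angle}, it stays in a wedge of
angle less than $180^\circ$ bounded by the directions to $b$ and $a$. Since
$a,b\in D(c')$, (G2) shows that the direction to $c'$ makes acute angles with
both sides of this wedge. It then makes an acute angle with every direction in
the wedge. This proves the claim for $y\in[b,a+n]$.

Finally, let $d(c,y)=r$. If $y\in[a,b]$, then $y\in D(c')$ and (G2) applies.
Otherwise, either $y\in[b,a+n]$, or $y$ is interior and $\pi(c,y)$ extends to
a boundary point at distance more than $r$ from $c$. That point lies in
$[b,a+n]$ and has the same initial direction as $y$.
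\end{proof}

\subsection{Reducing rings to one parameter}
Assume in this subsection that $\bd P$ is not the union of two coverable
chains. Then $g(x)<h(x)+n$ for all $x$. A ring is \emph{tight} if, for some
$x$, its disks contain
\[
  [h(x),x],\qquad [x,g(x)],\qquad [g(x),h(x)+n].
\]
The \emph{relaxed program} $\mathcal R(x)$ has unknowns $c_1,c_2,c_3,z$ and
objective $\Phi$. It requires $z\in D(c_i)$ for all $i$, and it requires the
three disks to contain the \emph{vertices} of $P$ lying in
\[
  [x,g(x)],\qquad [g(x),h(x)+n],\qquad [g(g(x)),x+n],
\]
respectively. It does not require the disks to cover $\bd P$.

\begin{lemma}\label{lem:ring}
Suppose that a ring exists but no tight ring exists. Then, for some $x$, the
program $\mathcal R(x)$ is feasible, its optimal centers are unique, and their
disks form a ring.
\end{lemma}
\begin{proof}
By compactness, there is a ring $D_i=D(c_i)$ that minimizes $\Phi$. Let $z$ be
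a common point. Extend the chain of $D_i$ to a maximal chain $[a_i,b_i]$ in
$D_i$. Its endpoints are at distance $r$ from $c_i$. We continue the indices
by $D_{i+3}=D_i$, $a_{i+3}=a_i+n$ and $b_{i+3}=b_i+n$. Since no two of the
chains cover $\bd P$,
\[
  a_{i+1}\le b_i<a_{i+2}\qquad\text{for all } i .
\]
We make two claims.
\begin{enumerate}
\item \emph{Let $[a,b]\subset[a_i,b_i]$ have both endpoints at distance $r$
  from $c_i$, and let $[b,a+n]$ split into two coverable chains. Then $c_i$ is
  the only center whose disk contains $[a,b]$.}
\item \emph{There is no $x\in[a_{i+1},b_i]$ with $[h(x),x]\subset D_i$ and
  $[x,g(x)]\subset D_{i+1}$.}
\end{enumerate}
For Claim~1, let $x$ be the splitting point, and take disks containing
$[h(x),x]$ and $[x,g(x)]$. They meet at $x$, and they contain $b$ and $a$,
respectively. The rest of $\bd P$ lies in $D_i$. As there is no tight ring,
these three disks have no common point. Suppose that $[a,b]\subset D(c')$ for
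some $c'\ne c_i$, and move $c_i$ slightly towards $c'$. By
Lemma~\ref{lem:hole}, the disk still contains $z$ and the endpoints and
vertices of $[a_i,b_i]$. So we still have a ring. The vertices farthest from
$c_i$ are outside $D_i$, so they lie in $[b,a+n]$, and $\ecc(c_i)$ decreases.
This contradicts the choice of the ring.

For Claim~2, such an $x$ has $h(x)\le a_i$ and $g(x)\ge b_{i+1}$. Then
$D_{i+2}$ contains $[g(x),h(x)+n]$ and the ring is tight, a contradiction.

Claim~1 applies to $[a_i,b_i]$ itself. Hence $g(a_i)=b_i$ and $h(b_i)=a_i$.
Claim~2 then gives $a_{i+1}<b_i$ for all $i$. Put $p=h(a_1)+n$ and $q=g(b_1)$.
Then
\[
  b_1<p\le a_3<b_2\le q<a_1+n .
\]
The three chains of $\mathcal R(a_1)$ are $[a_1,b_1]$, $[b_1,p]$ and
$[q,a_1+n]$. So $(c_1,c_2,c_3,z)$ is feasible for $\mathcal R(a_1)$. We show
that the constraints omitted from this program are slack.

Let $w_2$ be the first point of $[p,b_2]$ at distance $r$ from $c_2$. Let
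$w_3$ be the last point of $[a_3,q]$ at distance $r$ from $c_3$. Claim~1
applies to $[a_2,w_2]$, whose complement splits at $a_1+n$. It also applies to
$[w_3,b_3]$, whose complement splits at $b_1+n$. Suppose that $w_2\le w_3$.
Then $x=\max\{w_2,a_3\}$ lies in $[w_2,w_3]\cap[a_3,b_2]$. A disk containing
$[h(x),x]$ contains $[a_2,w_2]$, so it is $D_2$. Similarly, a disk containing
$[x,g(x)]$ is $D_3$. This contradicts Claim~2, and thus $w_3<w_2$.

Choose $y_3\in(w_3,w_2)$. Every point of $[p,y_3]$ is at distance less than
$r$ from $c_2$, and every point of $[y_3,q]$ is at distance less than $r$ from
$c_3$. Choose $y_1\in(a_1,b_0)$ and $y_2\in(a_2,b_1)$ so that $(a_1,y_1]$ and
$[y_2,b_1)$ contain no vertex. By strict convexity along an edge, $y_1$ is at
distance less than $r$ from $c_3$ and $c_1$, and $y_2$ is at distance less
than $r$ from $c_1$ and $c_2$.

Consider the chains $[y_1,y_2]$, $[y_2,y_3]$ and $[y_3,y_1+n]$. Each endpoint
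or vertex of the $i$th chain is at distance less than $r$ from $c_i$, or is
required by $\mathcal R(a_1)$ to lie in the $i$th disk. Hence every feasible
solution close to $(c_1,c_2,c_3,z)$ is a ring. Our ring is therefore a local
minimum of $\mathcal R(a_1)$, and by convexity a global one. The optimal
centers are unique because $\Phi$ is strictly convex.
\end{proof}

\section{A decision algorithm}\label{sec:decision}
Given $r$, we decide whether $r\ge r^*$ and return a cover if so. We first use
one program to check whether a single disk covers $P$. Assume that it does
not.

\subsection{Subdividing the boundary}
To evaluate $g(x)$, we find by binary search the last vertex $v$ with
$v\le g(x)$, solving one program at each step. One more program maximizes the
endpoint of the chain on the edge after $v$. So $g$ has a fast procedure, and
so does $h$.

We compute $v$, $g(v)$, $h(v)$ and $h(h(v))$ for all vertices $v$ and sort
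them. This gives an increasing sequence $(x_i)$ with $x_0=0$ and
$x_{i+N}=x_i+n$, where $N\le4n$. We call $[x_i,x_{i+1})$ the $i$th
\emph{cell}. By~\eqref{eq:adjoint}, the integers $\lfloor x\rfloor$,
$\lfloor g(x)\rfloor$ and $\lfloor g(g(x))\rfloor$ are constant on a cell, and
$\lceil h(x)\rceil$ is constant on its interior.

The \emph{signature} of $x$ consists of the floors and ceilings of $x$,
$g(x)$, $g(g(x))$ and $h(x)$. We compute it at each $x_i$ and at the midpoint
of each cell, and vary each entry by at most one in all possible ways. This
gives $O(n)$ tuples that include the signatures of all $x\in[0,n)$. Tuples
that describe reversed chains can be discarded.

\subsection{Finding a ring}
For each tuple, regarded as the signature of an unknown $x$, we do three
tests.
\begin{enumerate}
\item We look for a partition of $\bd P$ into two coverable chains with
  endpoints on the edges that contain $x$ and $g(x)$.
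\item We look for a ring whose chains have their endpoints on the edges that
  contain $h(x)$, $x$ and $g(x)$.
\item We solve $\mathcal R(x)$, which depends only on the signature. If it is
  feasible, we verify the solution as follows. Start at $0$. Four times, move
  to the farthest $y$ such that one of the three disks contains the chain from
  the current point to $y$. Accept if we reach $n$.
\end{enumerate}
Tests~1 and~2 are single programs. Each move in Test~3 takes a binary search
and a program for each disk. So all three tests are fast.

\begin{lemma}\label{lem:findring}
A successful test gives a cover of $P$. If a ring exists, some test succeeds.
\end{lemma}
\begin{proof}
A successful test gives disks that cover $\bd P$ and have a common point, so
Lemma~\ref{lem:types} applies. If $\bd P$ is the union of two coverable
chains, we can take them to be $[x,g(x)]$ and $[g(x),x+n]$, and Test~1
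succeeds. Otherwise, if there is a tight ring, Test~2 succeeds. In the
remaining case, Lemma~\ref{lem:ring} shows that some relaxed program returns a
ring. Each move then reaches at least the next chain endpoint of this ring, so
Test~3 accepts.
\end{proof}

\subsection{Finding a row}
Let $K_i=[g(x_i),\min\{g(x_{i+1}),\lfloor g(x_i)\rfloor+1\}]$. This chain lies
on one edge and contains $g(x)$ for every $x$ in cell $i$. Let
$\mathcal W(i,j)$ be the program that asks for a row with
\[
  x\in[x_i,x_{i+1}],\quad x'\in K_i,\quad y\in[x_j,x_{j+1}],\quad y'\in K_j .
\]
A proper row makes $\mathcal W(i,j)$ feasible for a pair with $0\le i<N$,
$g(x_i)<x_{j+1}$ and $g(x_j)<x_{i+N+1}$. We call a pair \emph{separated} if
\[
  g(x_{i+1})\le x_j\qquad\text{and}\qquad g(x_{j+1})\le x_{i+N}.
\]
If the pair of a proper row violates the first inequality, then cell $j$ meets
$[g(x_i),g(x_{i+1})]$. These intervals have disjoint interiors, so there are
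$O(n)$ such pairs. The same holds for the second inequality. We solve the
programs of all these pairs directly.

For fixed $i$, the indices $j$ of the separated pairs form an interval within
$[0,2N]$. We split it into $O(\log n)$ dyadic intervals. For a dyadic interval
$J$, let $I$ be the set of indices $i$ that use it. The \emph{blocks}
$I\times J$ cover the separated pairs, and $\sum(|I|+|J|)=O(n\log n)$.

Fix a block with $J=\{j_1,\ldots,j_2\}$, and put $o=x_{j_1}$ and
$o'=g(x_{j_2+1})$. For all $i\in I$ and $j\in J$,
\[
  o'-n\le x_i,\qquad g(x_{i+1})\le o\le x_j,\qquad g(x_{j+1})\le o' .
\]
Let $C[a,b]$ be the set of centers whose disks contain $[a,b]$. It is closed
and geodesically convex. Define
\[
  A_i=C[o'-n,x_i],\quad B_i=C[g(x_i),o],\quad
  A'_j=C[o,x_j],\quad B'_j=C[g(x_j),o'] .
\]
As the index increases, $A_i$ and $A'_j$ shrink, while $B_i$ and $B'_j$ grow.
Let $Q_i$ be the union of $C[o'-n,x]\cap C[x',o]$ over all coverable chains
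$[x,x']$ with $x\in[x_i,x_{i+1}]$ and $x'\in K_i$. Define $Q'_j$ in the same
way from $C[o,y]\cap C[y',o']$. Then $\mathcal W(i,j)$ is feasible exactly
when $Q_i$ meets $Q'_j$. Moreover,
\begin{equation}\label{eq:sandwich}
  A_i\cap B_i\subset Q_i\subset A_i\cap B_{i+1},\qquad
  A'_j\cap B'_j\subset Q'_j\subset A'_j\cap B'_{j+1}.
\end{equation}

We call $(i,j)\in I\times J$ a \emph{candidate pair} if $Q_i$ meets both
$A'_j$ and $B'_{j+1}$, and $Q'_j$ meets both $A_i$ and $B_{i+1}$.
By~\eqref{eq:sandwich}, every pair with a feasible program is a candidate
pair.

\begin{lemma}\label{lem:candidates}
Let $(i,j)$ and $(k,l)$ be candidate pairs with $i<k$ and $j<l$. Then one of
$\mathcal W(k,l)$, $\mathcal W(i,l)$ and $\mathcal W(k,j)$ is feasible.
\end{lemma}
\begin{proof}
Suppose not. Write $A=A_k$, $B=B_k$, $A'=A'_l$ and $B'=B'_l$. These four sets
have no common point, by~\eqref{eq:sandwich}.

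Choose $p_1\in Q_k\cap A'$ and $p_2\in Q'_l\cap A$. The geodesic
$\pi(p_1,p_2)$ lies in $A\cap A'$. We have $p_1\notin B'$ and $p_2\notin B$,
since $Q_k\cap Q'_l$ is empty. So $B$ and $B'$ meet the geodesic in disjoint
closed sets, neither of which is the whole geodesic. By connectedness, there
is a point $p\in(A\cap A')\setminus(B\cup B')$.

Next choose $q_1\in Q_i\cap B'_{j+1}$ and $q_2\in Q'_j\cap B_{i+1}$. Both lie
in $B\cap B'$. We have $q_1\notin A'$ since $Q_i\cap Q'_l$ is empty, and
$q_2\notin A$ since $Q_k\cap Q'_j$ is empty. The same argument gives a point
$q\in(B\cap B')\setminus(A\cup A')$.

The chains defining $A$, $B$, $A'$ and $B'$ appear in this order on $\bd P$.
The first and third contain points of $D(p)\setminus D(q)$. The second and
fourth contain points of $D(q)\setminus D(p)$. This contradicts
Lemma~\ref{lem:alt}.
\end{proof}

For fixed $i$, the indices $j$ such that $Q_i$ meets both $A'_j$ and
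$B'_{j+1}$ form an interval. We find it by two binary searches, solving one
program at each step. We do the same for each fixed $j$. In the grid
$I\times J$, the candidate pairs are now the intersections of $|I|$ horizontal
and $|J|$ vertical segments. A plane sweep lists them, and we stop it if it
reaches $|I|+|J|$ pairs. This takes $O((|I|+|J|)\log n)$ time.

If the sweep lists fewer pairs, we solve all their programs. Otherwise two
listed pairs lie on the same one of the $|I|+|J|-1$ increasing diagonals of
the grid, and Lemma~\ref{lem:candidates} gives a row with three more programs.

\subsection{The analysis of the decision algorithm}
The algorithm accepts only when it has a cover. If a cover exists, there is a
ring or a proper row, and one of the last two subsections finds a cover. We
solve $O(n\log^2n)$ programs in total, each in $\polylog n$ time. This proves
the following lemma.

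\begin{lemma}\label{lem:decision}
Given $r>0$, we can find three disks of radius $r$ that cover $P$, or report
that none exist, in $O(n\polylog n)$ time.
\end{lemma}

\section{An optimization algorithm}\label{sec:opt}
We apply parametric search~\cite{Megiddo}. The decision algorithm has a
constant number of stages. Each stage runs $O(n\polylog n)$ independent fast
procedures, or sorts $O(n)$ numbers, or works with integers only. Using a
sorting network, we can arrange all tests that depend on $r$ into $\polylog n$
rounds of $O(n\polylog n)$ independent tests. Real outputs of fast procedures
are fed into further fast procedures only to constant depth. So each test asks
for the sign of a semialgebraic function of $r$ of constant complexity.

We maintain numbers $r^-<r^*\le r^+$, starting from $0$ and the perimeter of
$P$. We simulate the decision algorithm for a generic $r\in(r^-,r^+)$. In each
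round, we compute and sort the values of $r$ at which a test changes its
outcome. We locate $r^*$ among them with $O(\log n)$ calls to
Lemma~\ref{lem:decision}, and shrink the interval so that it contains none of
them.

At the end, the decision algorithm gives the same answer throughout
$(r^-,r^+)$. This answer is ``no'', because $r^-<r^*$. Hence $r^*=r^+$, and a
last call to Lemma~\ref{lem:decision} returns the centers.

\begin{theorem}\label{thm:three}
A geodesic $3$-center of a simple polygon with $n$ vertices can be computed in
$O(n\polylog n)$ time.
\end{theorem}

\section{A reduction from 3SUM for four or more centers}
An instance of 3SUM consists of nonempty sets $S_1,S_2,S_3$ of at most $m$
integers in $[-U,U]$, where $U=m^{O(1)}$ is an integer. It asks whether
$b-a\in S_3$ for some $a\in S_1$ and $b\in S_2$. We may assume that $U$
exceeds any given constant. Put
\[
  \eps=U^{-4},\qquad \lambda=\eps U=U^{-3},\qquad\text{so that}\qquad
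  \lambda^3=\eps^2/U .
\]
We first treat $k=4$. In this section, $\|\cdot\|$ is the Euclidean norm.

\subsection{A framework of twelve bars}
Let $\beta=(\sqrt3+1)/2$, and define
\begin{gather*}
  c_1=(0,0),\qquad c_2=(-\beta,\beta-1),\qquad c_3=(0,\sqrt3),\qquad
  p=(-\tfrac{\sqrt3}2,-\tfrac12),\qquad z=(-\tfrac12,\tfrac{\sqrt3}2),\\
  w_2=c_2+(-\tfrac{\sqrt3}2,\tfrac12),\qquad w_3=c_3+(0,1).
\end{gather*}
Let $c_4,q,z',w_4$ be the mirror images of $c_2,p,z,w_2$ in the vertical axis.
The \emph{bars} are the six unit segments in the following table and their
mirror images. Each bar $b$ has a weight $\omega_b$, shared by its mirror
image. The last line is explained below.
\[
\begin{array}{c|cccccc}
  b & w_2c_2 & c_2p & pc_1 & c_1z & c_2z & zc_3\\ \hline
  \omega_b & \sqrt3 & 3/2 & \sqrt3/2 & 1/2 & \sqrt3/2 & 1\\
  \|\Delta_b\|^2 & s^2 & 3s^2 & (s+t)^2 & 3s^2 & (s+t)^2 & 3t^2
\end{array}
\]
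For a point $v$, consider the sum of $\omega_b(v-v')$ over the bars $b=vv'$.
By direct substitution, it is zero at $c_1,c_2,c_4,z,z'$, it is $(0,-\sqrt3)$
at $p$ and $q$, and it is $(0,\sqrt3)$ at $c_3$.

A \emph{placement} moves each of the eight points $c_1,\ldots,c_4,p,q,z,z'$ to
a new position, marked by a hat. The points $w_i$ stay fixed. We write
\[
  \hat p=p+(s,\sigma),\qquad \hat q=q+(-t,\tau),\qquad
  \hat c_3=c_3+(\xi,\eta).
\]
Let $\ell_b$ be the new length of a bar, and let $\Delta_b$ be the difference
of the displacements of its ends. Expanding the squares and using the sums
above gives the exact identity
\begin{equation}\label{eq:stress}
  \sum_b\omega_b(\ell_b^2-1)=2\sqrt3\,(\eta-\sigma-\tau)+E,
  \qquad\text{where } E=\sum_b\omega_b\|\Delta_b\|^2 .
\end{equation}

\begin{lemma}\label{lem:second}
Let $\gamma=(5+3\sqrt3)/2$. Suppose that all displacements are $O(\lambda)$,
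and that $\sigma$, $\tau$ and all $\ell_b-1$ are $O(\lambda^2)$. Then
$\xi=t-s+O(\lambda^2)$, and
\begin{equation}\label{eq:second}
  \frac1{2\sqrt3}\sum_b\omega_b(\ell_b^2-1)
  =(\eta-\xi^2)+(\gamma s^2-\sigma)+(\gamma t^2-\tau)+O(\lambda^3).
\end{equation}
\end{lemma}
\begin{proof}
Start from $p,q,w_2,w_4$. Each of $c_2,c_4,c_1,z,z',c_3$, in this order, is
joined to earlier points by two nonparallel bars. So $s,\sigma,t,\tau$ and the
twelve lengths are smooth local coordinates for placements. Up to
$O(\lambda^2)$, the displacements are thus those of the linearized motion with
$\sigma=\tau=0$ and fixed lengths. In this motion, $c_1$, $c_2$ and $c_4$ move
by
\[
  \tfrac12\bigl(s-t,\sqrt3(s+t)\bigr),\qquad
  \tfrac s2\bigl(-1,-\sqrt3\bigr),\qquad
  \tfrac t2\bigl(1,-\sqrt3\bigr).
\]
The other displacements follow from the rhombus relations $z=c_1+c_2-p$,
$z'=c_1+c_4-q$ and $c_3=z+z'-c_1$, which the motion preserves. In particular,
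$c_3$ moves by $(t-s,0)$. We also obtain the last line of the table, with $s$
and $t$ exchanged for the mirror images. Therefore
\[
  E=2\sqrt3\,(s+t)^2+(9+\sqrt3)(s^2+t^2)+O(\lambda^3).
\]
Now substitute $(s+t)^2=2s^2+2t^2-\xi^2+O(\lambda^3)$
and use~\eqref{eq:stress}.
\end{proof}

The polygon will force the three terms on the right of~\eqref{eq:second} to be
essentially nonnegative, and will let them vanish only at scaled input
numbers.

\subsection{Constructing the polygon}
We use an absolute integer constant $K\ge3$, fixed in the proof of
Lemma~\ref{lem:no}, and a sufficiently small rational constant $\delta>0$. We
take $U$ large in terms of both.

\paragraph{The body.}
For $j=1,2$, let
\[
  H_j(s)=\max_{a\in\eps S_j}\gamma(2as-a^2)
        =\gamma s^2-\gamma\dist(s,\eps S_j)^2 .
\]
This function is piecewise linear, and
$|H_j(s)|\le\gamma(2\lambda|s|+\lambda^2)$. The \emph{floor} is the graph of
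$-\frac12+H_1(x+\frac{\sqrt3}2)$ for $x\le-\frac12$ and of
$-\frac12+H_2(\frac{\sqrt3}2-x)$ for $x\ge\frac12$, with a segment joining the
two parts. All its slopes are $O(\lambda)$. For small displacements, $\hat p$
is on the floor when $\sigma=H_1(s)$, and $\hat q$ is on the floor when
$\tau=H_2(t)$.

Let $\Pi$ be the convex pentagon with vertices $(-\beta,-\frac12)$, $c_2$,
$c_3$, $c_4$ and $(\beta,-\frac12)$. To form the \emph{body}, shift the lines
of its four upper sides horizontally outwards by $2\delta$, and replace the
bottom side by the floor.

\paragraph{The spikes.}
For $i=2,3,4$, the \emph{spike} $T_i$ is the convex hull of a set of
\emph{tips} and the axis-parallel square of side $\delta$ centered at $c_i$.
The point $w_i$ is a tip of $T_i$, and $T_2$ and $T_4$ have no other tips. Let
$\xi_0<\xi_1<\cdots$ be the elements of $\Xi=\eps S_3\cup\{-K\lambda,K\lambda\}$.
For each two consecutive elements, $T_3$ has the additional tip
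$w_3+(X_j,Y_j)$, where
\[
  X_j=-\tfrac12(\xi_j+\xi_{j+1}),\qquad
  Y_j=-\tfrac12(\xi_j\xi_{j+1}+X_j^2).
\]
The squared distance from $\hat c_3$ to this tip is
\begin{equation}\label{eq:tip}
  1-2(\eta-\xi^2)+(\xi-\xi_j)(\xi_{j+1}-\xi)+(Y_j-\eta)^2 .
\end{equation}

Let $P$ be the union of the body and the three spikes. It is a simple polygon
with $O(m)$ vertices. Sorting and convex hull computations produce it in
$O(m\log m)$ time. Its coordinates have the form $x+y\sqrt3$ with rationals
$x,y$ of $O(\log m)$ bits.

\subsection{The analysis of the reduction}
\begin{lemma}\label{lem:yes}
If the 3SUM instance has a solution, then $r^*\le1+O(\lambda^3)$.
\end{lemma}
\begin{proof}
Let $a\in S_1$ and $b\in S_2$ satisfy $b-a\in S_3$. Take the placement with
$s=\eps a$, $t=\eps b$, $\sigma=\gamma s^2$, $\tau=\gamma t^2$ and all bars of
length $1$. Then $\hat p$ and $\hat q$ lie on the floor. By
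Lemma~\ref{lem:second}, $\eta=\xi^2+O(\lambda^3)$, and $\xi$ is within
$O(\lambda^2)$ of an element of $\Xi$. Thus
$(\xi-\xi_j)(\xi_{j+1}-\xi)\le O(\lambda^3)$ for all $j$. By~\eqref{eq:tip},
the additional tips are within $1+O(\lambda^3)$ of $\hat c_3$. So is $w_3$,
whose squared distance is $\xi^2+(1-\eta)^2$. Each spike $T_i$ is convex and
contains $\hat c_i$, so the disk about $\hat c_i$ covers it.

Each $\hat c_i$ lies on the inner side of every edge line of the body, so it
sees the whole body. It remains to cover the body by the Euclidean unit disks
about the $\hat c_i$.

The open unit disks about the original points $c_i$ cover
$\Pi\setminus\{p,q,z,z'\}$. Indeed, the triangles $c_1c_2c_3$ and $c_1c_4c_3$
have circumradius $1$ and circumcenters $z$ and $z'$. Every other point of
such a triangle is at distance less than $1$ from one of its corners. The rest
of $\Pi$ consists of the triangle $c_1pq$, the two triangles at the bottom
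corners, and the right triangles $c_1pc_2$ and $c_1qc_4$. Cut each of the last
two along its altitude. Each of these seven triangles has a corner $c_i$ whose
open unit disk contains it, apart from $p$ and $q$.

The three unit vectors from $\hat z$ to $\hat c_1,\hat c_2,\hat c_3$
positively span the plane. So there is a constant $\rho_0>0$ such that every
$x$ satisfies $(x-\hat z)\cdot(\hat c_i-\hat z)\ge\rho_0\|x-\hat z\|$ for some
$i\le 3$. If $\|x-\hat z\|\le\rho_0$, this gives $\|x-\hat c_i\|\le1$. The
same argument covers the points on or above the floor near $\hat p$, because
the floor is almost horizontal and the directions from $\hat p$ to $\hat c_1$
and $\hat c_2$ are close to $30^\circ$ and $120^\circ$. The points $\hat z'$
and $\hat q$ are symmetric. Outside these four neighborhoods of constant size,
the cover of $\Pi$ has uniform slack by compactness. So the rest of the body
is covered when $\delta$ and $\lambda$ are small.
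\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\rho>0$. If $\delta$ and $1/U$ are small enough, every cover of $P$ by
four geodesic disks of radius $r\in[1,1+\eps^2]$ gives a placement with the
following properties. All displacements are at most $\rho$, all bars have
length at most $r$, the points $\hat p$ and $\hat q$ lie on the floor, and all
tips of $T_3$ are within $r$ of $\hat c_3$.
\end{lemma}
\begin{proof}
Consider a sequence of covers with $\delta\to0$ and $U\to\infty$ whose centers
converge. The points $w_2,w_3,w_4$ lie in three different disks. A path from
$w_i$ can leave $T_i$ only within $O(\delta)$ of $c_i$. So the center covering
$w_i$ converges to a point on the segment $c_iw_i$. The Euclidean unit disks
about the four limit points cover $\Pi$.

Moving from $c_i$ towards $w_i$ strictly increases the distance to every point
of $\Pi$. Hence the fourth limit disk covers the part of $\Pi$ outside the
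unit disks about $c_2,c_3,c_4$. The closure of this part contains $p,q,z,z'$.
These points lie on the unit circle about $c_1$ and not on an open half of it,
so the fourth center converges to $c_1$. Any two of the unit disks about
$c_1,c_2,c_3$ leave points arbitrarily close to $z$ uncovered. So $z$ lies in
the limit disks for $w_2$ and $w_3$, which forces their centers to be $c_2$
and $c_3$. The same holds for $c_4$ by symmetry. Thus the centers $\hat c_i$
of a cover are as close to the $c_i$ as we wish. In particular, only
$\hat c_3$ can cover the tips of $T_3$.

The Euclidean disks of radius $r$ about the $\hat c_i$ also cover $P$. Take a
short piece of the floor, of constant length, centered near $p$. It meets only
disks $1$ and $2$. Its left end is outside disk $1$ and its right end is
outside disk $2$. So it contains a point $\hat p$ of both. Next take a small
triangle of constant size with incenter $z$ whose outer normals point to
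$c_1,c_2,c_3$. It avoids disk $4$, and its $i$th side lies in disk $i$. The
KKM lemma gives a point $\hat z$ of this triangle in all three disks. We find
$\hat q$ and $\hat z'$ in the same way.
\end{proof}

\begin{lemma}\label{lem:no}
There is a constant $\kappa>0$ such that $r^*\le1+\kappa\eps^2$ implies that
the 3SUM instance has a solution.
\end{lemma}
\begin{proof}
Let $\kappa\le1$, and take the placement of Lemma~\ref{lem:rigid} for
$r=1+\kappa\eps^2$ and a small constant $\rho$. Since $\hat c_3$ covers $w_3$,
we have $\eta\ge-\eps^2\ge-\lambda^2$. By~\eqref{eq:stress} and the bound on
$|H_j|$,
\[
  E=O\bigl(\lambda(|s|+|t|)+\lambda^2\bigr).
\]
The graph of bars is connected and contains a fixed point, so $E$ is at least
a constant times the square of the largest displacement. Hence all
displacements are $O(\lambda)$. The constant here does not depend on $K$, and
we choose $K$ so that $|\xi|\le K\lambda$.

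Now $\sigma,\tau=O(\lambda^2)$, so the right side of~\eqref{eq:stress} is at
least $-O(\lambda^2)$. Each term on its left side is at most $O(\lambda^2)$.
It follows that $\ell_b-1=O(\lambda^2)$ for all $b$, and
Lemma~\ref{lem:second} applies. Choose $j$ with $\xi_j\le\xi\le\xi_{j+1}$.
Then~\eqref{eq:tip} gives
$\eta-\xi^2\ge\frac12\dist(\xi,\Xi)^2-O(\kappa\eps^2)$.
So~\eqref{eq:second} yields
\[
  \tfrac12\dist(\xi,\Xi)^2+\gamma\dist(s,\eps S_1)^2+\gamma\dist(t,\eps S_2)^2
  =O\bigl((\kappa+1/U)\,\eps^2\bigr).
\]
For small $\kappa$ and large $U$, there are $a\in S_1$, $b\in S_2$ and an
integer $c$ with $\eps c\in\Xi$ such that $s$, $t$ and $\xi$ are within
$\eps/4$ of $\eps a$, $\eps b$ and $\eps c$. Since $\xi=t-s+O(\lambda^2)$ and
$\lambda^2=\eps/U^2$, we get $|b-a-c|<1$. Thus $c=b-a$. Finally,
$|c|\le2U<KU$, so $c\in S_3$.
\end{proof}

For fixed $k>4$, we add one more spike. It is the convex hull of the square of
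side $\delta$ centered at $(0,-\frac12)$ and the point at depth
$2(k-4)-\frac1{10}$ below this center. For small $\delta$, it can be covered
by $k-4$ unit disks, so Lemma~\ref{lem:yes} still holds. Conversely, its axis
contains $k-4$ points at depth at least $1.8$ with pairwise distances greater
than $2$. They need $k-4$ different disks. In the limit of
Lemma~\ref{lem:rigid}, the centers of these disks lie on the axis at depth at
least $0.8$. They are then at distance more than $1$ from $p,q,z,z'$ and the
$w_i$. So the proofs of Lemmas~\ref{lem:rigid} and~\ref{lem:no} apply to the
other four disks.

Since $\lambda^3=\eps^2/U$, the bounds of Lemmas~\ref{lem:yes}
and~\ref{lem:no} separate the two answers for large $U$.

\begin{theorem}\label{thm:four}
Fix $k\ge4$. From a 3SUM instance with $m$ polynomially bounded integers, we
can construct in $O(m\log m)$ time a simple polygon with $O(m)$ vertices and a
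rational $r$ such that $k$ geodesic disks of radius $r$ can cover the polygon
if and only if the instance has a solution.
\end{theorem}

\end{document}
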